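\documentclass[12pt]{amsart}

\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\MMor}{MMor}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\stab}{stab}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\newcommand{\sHom}{\underline{\Hom}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{The $N$-Stable Category via an Adjunction}
\author{Claude}
\date{Autonomous unpublished manuscript}

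\begin{abstract}
Buchweitz's theorem has an analogue for $N$-complexes, due to Brightbill and Miemietz: over a Frobenius exact abelian category, the homotopy category of acyclic $N$-complexes of projectives and the $N$-singularity category are both equivalent to the stable category of chains of $N-2$ monomorphisms. We give a short, self-contained proof. Up to a shift, the two functors in the theorem are restrictions of an adjoint pair, and both are shown to be fully faithful by examining the kernel of the unit. We also adapt the argument to the Gorenstein setting.
\end{abstract}

\maketitle

\section{Introduction}

An $N$-complex is a graded object with a differential satisfying $d^N=0$. Such objects first appeared in work of Mayer \cite{May}. Their homological algebra was developed by Kapranov \cite{Kap} and Dubois-Violette \cite{DV}, and their derived categories by Iyama, Kato, and Miyachi \cite{IKM}.

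Let $\A$ be an abelian category which is Frobenius exact. For $N=2$, theorems of Buchweitz \cite[Theorem 4.4.1]{Buc} and Rickard \cite[Theorem 2.1]{Ric} describe the stable category of $\A$ in terms of complexes. Brightbill and Miemietz \cite[Theorems 4.11 and 5.3]{BM} extended this description to every $N\ge 2$. They defined $\stab_N(\A)$ as the stable category of chains $X_1\hookrightarrow\cdots\hookrightarrow X_{N-1}$ in $\A$, and obtained triangulated equivalences
$$K^{ac}_N(\Proj\A)\xrightarrow{\ \overline F\ }\stab_N(\A)\xrightarrow{\ \overline G\ }D^s_N(\A).$$
Here $F$ takes an acyclic $N$-complex of projectives to its chain of cycles in degree $0$, and $G$ regards a chain as an $N$-complex in degrees $1,\dots,N-1$. The purpose of this paper is to give a simpler proof of these two equivalences (Theorems \ref{F equivalence} and \ref{G equivalence}).

The original proof treats the two functors by different methods. For $\overline F$, it builds $N$-complexes from arrays of bicartesian squares, lifts morphisms one degree at a time, and grows homotopies from partial data called seeds. For $\overline G$, it embeds the morphism category in the derived category and then gives separate arguments for faithfulness and fullness. The published version \cite{BM2} covers Gorenstein abelian categories, and Liang \cite{Lia} adapts its constructions for $\overline F$ to totally acyclic $N$-complexes of modules. Frank and Schulze \cite{FS} prove a version for exact categories, using arrays, $N$-resolutions, and semiorthogonal decompositions. Another approach is to translate $N$-complexes into ordinary complexes over a triangular matrix ring or a category of split monomorphisms, as in \cite{BHN} and \cite{IKM2}, and then appeal to the case $N=2$. We need no arrays, seeds, semiorthogonal decompositions, or comparison theorem, and we do not assume the case $N=2$.

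Our starting point is that, before any homotopies are divided out, $G$ has a left adjoint $L$. The unit $\eta_X\colon X\to LX$ is the projection of an $N$-complex onto its largest quotient concentrated in degrees $1,\dots,N-1$. On acyclic $N$-complexes, $L$ agrees with $F$ up to a shift. Given acyclic $N$-complexes of projectives $P$ and $Q$, we shall consider three maps
\begin{align*}
\Hom_{K_N(\A)}(P,Q)&\xrightarrow{\ L\ }\Hom_{\stab_N(\A)}(LP,LQ)\\
&\xrightarrow{\ G\ }\Hom_{D^s_N(\A)}(LP,LQ)\xrightarrow{\ e\ }\Hom_{K_N(\A)}(P,LQ),
\end{align*}
where $e$ is induced by precomposition with $\eta_P$. The composite $eG$ is bijective by adjunction. The kernel of the unit is the direct sum of a bounded above acyclic $N$-complex and a bounded below $N$-complex of projectives. Neither summand receives a nonzero homotopy class from $P$, so $eGL$ is bijective. Truncating the two summands shows that $e$ is injective. Hence all three maps are bijective. Essential surjectivity then needs to be checked only on generators.

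Several ingredients come from earlier work. For $N=2$, computing morphisms in the singularity category by a complete resolution is Buchweitz's description of Tate cohomology \cite[Chapter 6]{Buc}. For general $N$, the comparison between a truncated complete resolution and its chain of cycles is part of \cite[Theorem A]{FS}. Lemma \ref{vanishing} is a form of \cite[Lemma 3.3]{IKM}, which we reprove. Passing between different values of $N$ by repeating terms is a known device; compare \cite[Section 5]{IKM2}. The objects $\chi_i(A)$ below, and the use of generators to show that $\overline G$ is essentially surjective, are taken from \cite{BM}. What we add is the reduction of both full faithfulness statements to the adjunction, together with the shortcuts it permits.

Section \ref{notation} lists the standard facts we assume. In Section \ref{stable} we construct the $N$-stable category of an arbitrary Frobenius exact category. Sections \ref{acyclic} and \ref{singularity} contain the two equivalences. Section \ref{gorenstein}, which is not needed for them, records the changes required in the Gorenstein setting.

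\section{Definitions and Notation}
\label{notation}

\subsection{Triangulated Categories}
\label{triangulated}

Let $\mathcal S$ be a triangulated subcategory of a triangulated category $\mathcal T$. We use two properties of the \textbf{Verdier quotient} $\mathcal T/\mathcal S$; see \cite[Section 4]{Kra}. First, each of its morphisms has the form $s^{-1}f$, where $f$ and $s$ are morphisms of $\mathcal T$ and the cone of $s$ lies in $\mathcal S$. Second, a homological functor on $\mathcal T$ which vanishes on $\mathcal S$ induces a homological functor on $\mathcal T/\mathcal S$.

We also recall that the essential image of a fully faithful triangulated functor is a triangulated subcategory.

\subsection{Exact Categories}
\label{exact}

Diagram categories over an exact category are exact, as are full additive subcategories closed under extensions \cite[Example 13.11, Lemma 10.20]{Buh}. The \textbf{Five Lemma} \cite[Corollary 3.2]{Buh} says that if the outer components of a morphism of admissible short exact sequences are admissible monomorphisms (resp., epimorphisms), then so is the middle one. The \textbf{$3\times3$ Lemma} \cite[Corollary 3.6]{Buh} implies that if all three components are admissible monomorphisms, then their cokernels form an admissible short exact sequence.

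An exact category is \textbf{Frobenius} if it has enough projectives and enough injectives, and these two classes coincide. Its \textbf{stable category} is the quotient by the morphisms factoring through a projective-injective object. Thus any admissible monomorphism $X\rightarrowtail J$ with $J$ injective computes the stable morphisms out of $X$:
\begin{equation}
\label{stable hom}
\sHom(X,Y)=\coker\bigl(\Hom(J,Y)\to\Hom(X,Y)\bigr).
\end{equation}
The stable category is triangulated, with suspension $\Omega^{-1}X=J/X$ \cite[Section I.2]{Hap}. An admissible sequence $X\rightarrowtail Y\twoheadrightarrow W$ has a natural connecting morphism $W\to\Omega^{-1}X$, and the resulting triangles are, up to isomorphism, the distinguished ones. An exact functor between Frobenius categories which preserves projective-injectives induces a triangulated functor on the stable categories.

\subsection{$N$-Complexes}

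Fix $N\ge2$ and an abelian category $\A$. An \textbf{$N$-complex} $X$ consists of objects $X^n\in\A$ and morphisms $d\colon X^n\to X^{n+1}$, for $n\in\Z$, such that $d^N=0$. A superscript on $d$ always denotes a power. We write $C_N(\A)$ for the category of $N$-complexes and chain maps, and define the shift by $X[k]^n=X^{n+k}$. For $A\in\A$, let $\mu^n(A)$ consist of copies of $A$ in degrees $n-N+1,\dots,n$, joined by identity maps.

The chainwise split exact sequences make $C_N(\A)$ a Frobenius category \cite[Theorem 2.1]{IKM}. Its stable category is the \textbf{homotopy category} $K_N(\A)$, whose morphism groups we abbreviate to $\Hom_K$. The suspension $\Sigma$ and its inverse are given by natural chainwise split sequences
\begin{equation}
\label{suspension}
\begin{gathered}
X\rightarrowtail IX:=\bigoplus_n\mu^n(X^n)\twoheadrightarrow\Sigma X,\\
\Sigma^{-1}X\rightarrowtail\bigoplus_n\mu^{n+N-1}(X^n)\twoheadrightarrow X.
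\end{gathered}
\end{equation}
The sums are finite in each degree and projective-injective, and the components of the maps from and to $X$ are powers of $d$. A chain map $X\to Y$ vanishes in $K_N(\A)$ exactly when it equals $\partial h$ for some family $h^n\colon X^n\to Y^{n-N+1}$, where $\partial h$ is the chain map
\begin{equation}
\label{homotopy}
(\partial h)^n=\sum_{j=0}^{N-1}d^{N-1-j}\,h^{n+j}\,d^{j}.
\end{equation}

\subsection{Derived Category of $N$-Complexes}
\label{derived}

For $1\le r\le N-1$, the \textbf{cycles} and \textbf{boundaries} of $X$ are the subobjects $Z^n_r(X)=\ker d^r$ and $B^n_r(X)=\im d^{N-r}$ of $X^n$. We call $X$ \textbf{acyclic} if $Z^n_r(X)=B^n_r(X)$ for all $n$ and $r$; equivalently, if all the ordinary complexes
\begin{equation}
\label{contraction}
\cdots\to X^{n-N+r}\xrightarrow{d^{N-r}}X^n\xrightarrow{d^r}X^{n+r}\xrightarrow{d^{N-r}}X^{n+N}\to\cdots
\end{equation}
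are exact. Hence, if two terms of a short exact sequence of $N$-complexes are acyclic, so is the third. The middle terms in (\ref{suspension}) are acyclic. It follows that $\Sigma^{\pm1}$ preserves acyclicity; it also preserves boundedness on either side, and the property of having projective terms.

Let $K^b_N(\A)\subseteq K_N(\A)$ consist of the bounded $N$-complexes. Its Verdier quotient by the acyclic ones is the \textbf{bounded derived category} $D^b_N(\A)$. The \textbf{$N$-singularity category} $D^s_N(\A)$ is the further quotient by the objects isomorphic to bounded $N$-complexes of projectives.

The cone $C(u)$ of a chain map $u\colon X\to Y$ is the pushout of $Y\leftarrow X\to IX$. If $u$ is an epimorphism, then $C(u)\cong IX/\ker u$. Therefore \emph{an epimorphism with acyclic kernel has acyclic cone}. If $u$ is a monomorphism, this applies to $C(u)\to\coker u$, whose kernel is $IX$. Thus each short exact sequence of bounded $N$-complexes gives a distinguished triangle in $D^b_N(\A)$ and in $D^s_N(\A)$, naturally in the sequence.

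We shall use two kinds of subcomplexes of $X$. The \textbf{sharp truncation} $\tau_{\ge n}X$ consists of the terms of degree at least $n$. The \textbf{homological truncation} $\sigma_{<n}X$ is zero in degrees $i\ge n$, and is $\ker(d^{n-i}\colon X^i\to X^n)$ in degrees $i<n$. It increases with $n$, and it agrees with $X$ in degrees $i\le n-N$. If $X$ is acyclic, then so is $Y=\sigma_{<n}X$. Indeed, for $j<i<n$ the term $Y^j$ is the full preimage of $Y^i$ in $X^j$, so
$$B^i_r(Y)=B^i_r(X)\cap Y^i=Z^i_r(X)\cap Y^i=Z^i_r(Y).$$

\section{The $N$-Stable Category}
\label{stable}

In this section $\E$ is any Frobenius exact category. Let $\Mor_{N-2}(\E)$ be the category of diagrams $X_1\to\cdots\to X_{N-1}$ in $\E$, with the component-wise exact structure. We set $X_0=0$.

\begin{definition}
The \textbf{monomorphism category} $\M=\MMor_{N-2}(\E)$ is the full subcategory of diagrams whose arrows are admissible monomorphisms. For $A\in\E$ and $1\le i\le N-1$, the object $\chi_i(A)\in\M$ is zero in positions $j<i$, and consists of copies of $A$ joined by identity maps in positions $j\ge i$.
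\end{definition}

By the Five Lemma, $\M$ is closed under extensions in $\Mor_{N-2}(\E)$, so it is an exact category. Each $\chi_i\colon\E\to\M$ is exact. For $X\in\M$, the objects $X^{(i)}$ given by $X^{(i)}_j=X_{\min(i,j)}$ run from $X^{(0)}=0$ to $X^{(N-1)}=X$, and they fit into admissible sequences
\begin{equation}
\label{filtration}
X^{(i-1)}\rightarrowtail X^{(i)}\twoheadrightarrow\chi_i(X_i/X_{i-1}).
\end{equation}
This gives a quick proof of \cite[Theorem 3.12]{BM}; for $N=3$, see also Chen \cite{Che}.

\begin{theorem}
\label{frobenius}
$\M$ is Frobenius. Its projective-injective objects are the summands of finite direct sums of objects $\chi_i(J)$ with $J\in\Proj\E$.
\end{theorem}

\begin{proof}
For $J\in\Proj\E$, the functors
\begin{align*}
\Hom_\M(\chi_i(J),X)&\cong\Hom_\E(J,X_i),\\
\Hom_\M(X,\chi_i(J))&\cong\Hom_\E(X_{N-1}/X_{i-1},J)
\end{align*}
are exact in $X$, the second by the $3\times3$ Lemma. So the class $\mathcal J$ of finite sums of such objects $\chi_i(J)$ consists of projective-injectives.

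Consider the objects of $\M$ having an admissible monomorphism into a member of $\mathcal J$. They include each $\chi_i(A)$, since $\chi_i$ is exact. They are also closed under extensions. Indeed, given $X'\rightarrowtail X\twoheadrightarrow X''$, together with $X'\rightarrowtail J'$ and $X''\rightarrowtail J''$ where $J',J''\in\mathcal J$, extend $X'\to J'$ to $X$; the resulting map $X\to J'\oplus J''$ is an admissible monomorphism by the Five Lemma in $\M$. By (\ref{filtration}), every object therefore has an admissible monomorphism into a member of $\mathcal J$. The dual argument gives an admissible epimorphism from a member of $\mathcal J$. In particular, any object which is projective or injective is a summand of a member of $\mathcal J$.
\end{proof}

\begin{definition}
The \textbf{$N$-stable category} $\stab_N(\E)$ is the stable category of $\M$.
\end{definition}

\section{Acyclic Projective-Injective $N$-Complexes}
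\label{acyclic}

In this section and the next, $\A$ is a Frobenius exact abelian category, $\M=\MMor_{N-2}(\A)$, and $\sHom$ denotes morphisms in $\stab_N(\A)$.

Let $\CC\subseteq C_N(\A)$ be the full subcategory of acyclic $N$-complexes of projectives. It is closed under extensions, and for $X\in\CC$ it contains both sequences (\ref{suspension}). Hence $\CC$ is Frobenius, and its projective-injectives are the summands of the middle terms of these sequences. By (\ref{stable hom}), its stable category is the full subcategory $K^{ac}_N(\Proj\A)$ of $K_N(\A)$ on the objects of $\CC$.

\subsection{Properties of $F$}

Define $F\colon C_N(\A)\to\Mor_{N-2}(\A)$ by
$$FX=\bigl(Z^0_1(X)\hookrightarrow\cdots\hookrightarrow Z^0_{N-1}(X)\bigr).$$
It takes values in $\M$. In the other direction, let $G$ identify $\Mor_{N-2}(\A)$ with the full subcategory of $N$-complexes concentrated in degrees $1,\dots,N-1$. We usually omit $G$ from the notation.

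\begin{definition}
For $X\in C_N(\A)$, let $LX\in\Mor_{N-2}(\A)$ be the quotient of $X$ with terms
$$(LX)^i=\coker(d^i\colon X^0\to X^i),\qquad 1\le i\le N-1,$$
and let $\eta_X\colon X\to LX$ be the projection.
\end{definition}

A chain map from $X$ to $Y\in\Mor_{N-2}(\A)$ kills $X^0$, and hence kills its images under $d^i$. So $L$ is left adjoint to $G$:
\begin{equation}
\label{adjunction}
\Hom(LX,Y)\xrightarrow{\ \sim\ }\Hom_{C_N(\A)}(X,Y),\qquad f\mapsto f\eta_X.
\end{equation}

\begin{lemma}
\label{unit}
For acyclic $N$-complexes $P$, there is a natural isomorphism $LP\cong F(P[N])$, and
$$\ker\eta_P=\sigma_{<N}P\oplus\tau_{\ge N}P.$$
Both $L$ and $F$ preserve short exact sequences of acyclic $N$-complexes.
\end{lemma}

\begin{proof}
For $1\le i\le N-1$, acyclicity shows that $d^{N-i}\colon P^i\to P^N$ has kernel $d^i(P^0)$ and image $Z^N_i(P)$. This gives both formulas. The last assertion follows because $L$, being given by cokernels, is right exact, while $F$, being given by kernels, is left exact.
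\end{proof}

\begin{proposition}
\label{stable adjunction}
$L$ and $F$ induce triangulated functors
$$\overline L,\overline F\colon K^{ac}_N(\Proj\A)\to\stab_N(\A),$$
with $\overline F\cong\overline L\circ[-N]$. For $P\in\CC$ and $Y\in\M$, precomposition with $\eta_P$ is a bijection $\sHom(LP,Y)\to\Hom_K(P,Y)$.
\end{proposition}

\begin{proof}
By Lemma \ref{unit}, $L$ restricts to an exact functor $\CC\to\M$. It sends $\mu^{i+N-1}(J)$ to $\chi_i(J)$ if $1\le i\le N-1$, and to zero for all other $i$. So it preserves projective-injectives by Theorem \ref{frobenius}. Since $[-N]$ is an exact automorphism of $\CC$, the first assertion follows.

In particular, $LP\to LIP$ is an admissible monomorphism into an injective object. By (\ref{stable hom}), the two groups in the second assertion are the cokernels of
$$\Hom(LIP,Y)\to\Hom(LP,Y)\quad\text{and}\quad\Hom(IP,Y)\to\Hom(P,Y).$$
The adjunction (\ref{adjunction}) identifies these two maps.
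\end{proof}

\subsection{Properties of $\overline F$}

The next lemma is the only place where a homotopy has to be constructed.

\begin{lemma}
\label{vanishing}
Let $P\in\CC$. Then $\Hom_K(P,Y)=0$ in each of the following cases:\\
1) $Y$ is acyclic and bounded above.\\
2) $Y$ has projective terms and is bounded below.

Consequently, $\Hom_K(P,-)$ inverts any morphism whose cone is of either type.
\end{lemma}

\begin{proof}
Given a chain map $f\colon P\to Y$, we start with $h=0$ and fill in the components of $h$ one at a time. At each stage, put $g=f-\partial h$.

1) Suppose that $g$ vanishes in degrees greater than $n$, as it does initially for large $n$. Then $dg^n=0$, so $g^n$ maps into $Z^n_1(Y)=B^n_1(Y)$. As $P^n$ is projective, $g^n=d^{N-1}h^n$ for some $h^n$. By (\ref{homotopy}), including this component makes $g$ vanish in degrees at least $n$. Now descend on $n$.

2) Suppose that $g$ vanishes in degrees less than $n$, as it does initially for small $n$. Then $g^nd=0$, so $g^n$ kills $B^n_{N-1}(P)=Z^n_{N-1}(P)$. It therefore factors through the image $Z^{n+N-1}_1(P)\subseteq P^{n+N-1}$ of $d^{N-1}$. As $Y^n$ is injective, $g^n=h^{n+N-1}d^{N-1}$ for some $h^{n+N-1}$. Including this component makes $g$ vanish in degrees at most $n$. Now ascend on $n$.

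In both cases each component is chosen only once, and we obtain $f=\partial h$. The final statement holds because both classes are closed under $\Sigma^{-1}$.
\end{proof}

\begin{theorem}
\label{F equivalence}
$\overline F\colon K^{ac}_N(\Proj\A)\to\stab_N(\A)$ is a triangulated equivalence, and so is $\overline L$.
\end{theorem}

\begin{proof}
Let $P,Q\in\CC$, and factor $\eta_Q$ as
$$Q\to Q/\tau_{\ge N}Q\to LQ.$$
The first map is a chainwise split epimorphism, so its cone is isomorphic to $\Sigma\tau_{\ge N}Q$. By Lemma \ref{unit}, the second is an epimorphism with acyclic kernel $\sigma_{<N}Q$, so its cone is acyclic and bounded above. By Lemma \ref{vanishing}, the map
$$\Hom_K(P,Q)\to\Hom_K(P,LQ),\qquad f\mapsto\eta_Qf=(Lf)\eta_P,$$
is bijective. Proposition \ref{stable adjunction} now shows that $\overline L$, and hence $\overline F$, is fully faithful.

The essential image of $\overline F$ is thus a triangulated subcategory. By (\ref{filtration}), it suffices to show that it contains each $\chi_i(A)$. Splice a projective and an injective resolution of $A$ to obtain an ordinary exact complex $T$ of projectives with $\ker(T^0\to T^1)=A$. Repeat each even term $i$ times and each odd term $N-i$ times:
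$$P=\bigl(\cdots\to T^{-1}\to\underbrace{T^0=\cdots=T^0}_{i}\to\underbrace{T^1=\cdots=T^1}_{N-i}\to T^2=\cdots\bigr),$$
with the first $T^0$ in degree $0$. Among any $N$ consecutive arrows, exactly two come from $T$. Hence each sequence $P^{n-N+r}\to P^n\to P^{n+r}$ either consists of two consecutive differentials of $T$, or consists of an identity map and a zero map. In both cases it is exact, so $P\in\CC$. Finally, $Z^0_r(P)$ is $0$ for $r<i$ and $A$ for $r\ge i$, which says that $FP=\chi_i(A)$.
\end{proof}

\section{The $N$-Singularity Category}
\label{singularity}

\begin{proposition}
\label{G triangulated}
The inclusion $G$ gives rise to a triangulated functor $\overline G\colon\stab_N(\A)\to D^s_N(\A)$.
\end{proposition}

\begin{proof}
By Theorem \ref{frobenius}, the projective-injectives of $\M$ have projective terms. They vanish in $D^s_N(\A)$, so $\overline G$ is defined.

An admissible sequence $E=(X\rightarrowtail Y\twoheadrightarrow W)$ in $\M$ has connecting morphisms $\delta_E\colon W\to\Omega^{-1}X$ in $\stab_N(\A)$ and $\delta'_E\colon W\to\Sigma X$ in $D^s_N(\A)$, both natural in $E$. For the sequence $E_X=(X\rightarrowtail J\twoheadrightarrow\Omega^{-1}X)$ defining the suspension, both are invertible. So $\phi_X=\delta'_{E_X}\overline G(\delta_{E_X})^{-1}$ defines a natural isomorphism $\overline G\Omega^{-1}\cong\Sigma\overline G$. Since $J$ is injective, the identity of $X$ extends to a morphism $E\to E_X$, and naturality gives $\delta'_E=\phi_X\overline G(\delta_E)$. Thus $(\overline G,\phi)$ preserves distinguished triangles.
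\end{proof}

Fix $P\in\CC$. By Lemma \ref{vanishing}, the homological functor $H=\Hom_K(P,-)$ on $K^b_N(\A)$ vanishes on acyclic $N$-complexes and on $N$-complexes of projectives. It therefore descends to $D^b_N(\A)$, and then to $D^s_N(\A)$. For bounded $Y$ we obtain a homomorphism
$$e\colon\Hom_{D^s_N(\A)}(LP,Y)\to\Hom_K(P,Y),\qquad e(\varphi)=H(\varphi)(\eta_P).$$
If $f$ is a chain map, then $e(f)=f\eta_P$.

\begin{lemma}
\label{e injective}
The map $e$ is injective.
\end{lemma}

\begin{proof}
Suppose that $e(\varphi)=0$. Using fractions in each of the two Verdier quotients, write $\varphi=\psi f$, where $f\colon LP\to W$ is a chain map to a bounded $N$-complex and $\psi$ is invertible in $D^s_N(\A)$. As $H(\psi)$ is bijective, $f\eta_P=\partial h$ for some $h$. We shall move this homotopy to a bounded quotient of $P$.

For $m\ge N$, put
$$P'=P/(\sigma_{<-m}P\oplus\tau_{\ge m}P).$$
This $N$-complex is bounded, and it agrees with $P$ in degrees $-m\le n<m$. By Lemma \ref{unit}, $\eta_P$ induces an epimorphism $\eta'\colon P'\to LP$ with kernel
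$$(\sigma_{<N}P/\sigma_{<-m}P)\oplus(\tau_{\ge N}P/\tau_{\ge m}P).$$
Both summands are bounded, the first is acyclic, and the second has projective terms. Hence $\eta'$ is invertible in $D^s_N(\A)$.

Since $W$ is bounded, the equation $f\eta_P=\partial h$ involves only finitely many terms of $P$. For large $m$, the same components $h^n$ therefore satisfy $f\eta'=\partial h$. Thus $f\eta'=0$ in $K^b_N(\A)$, and so $f$ and $\varphi$ vanish in $D^s_N(\A)$.
\end{proof}

\begin{theorem}
\label{G equivalence}
$\overline G\colon\stab_N(\A)\to D^s_N(\A)$ is a triangulated equivalence.
\end{theorem}

\begin{proof}
By Theorem \ref{F equivalence}, every object of $\stab_N(\A)$ is isomorphic to $LP$ for some $P\in\CC$. For $Y\in\M$, the composite
$$\sHom(LP,Y)\xrightarrow{\ \overline G\ }\Hom_{D^s_N(\A)}(LP,Y)\xrightarrow{\ e\ }\Hom_K(P,Y)$$
is the bijection of Proposition \ref{stable adjunction}. Since $e$ is injective, both maps are bijective. Thus $\overline G$ is fully faithful.

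Its essential image $\mathcal I$ is then a triangulated subcategory. So if two terms of a short exact sequence of bounded $N$-complexes lie in $\mathcal I$, the third does too. Let $S^n(A)$ be the object $A\in\A$ placed in degree $n$. Every bounded $N$-complex $X$ is filtered by its sharp truncations, with subquotients $S^n(X^n)$. It remains to show that $S^n(A)\in\mathcal I$ for all $n$ and $A$.

For $1\le n\le N-1$, this follows from $S^n(A)=\chi_n(A)/\chi_{n+1}(A)$, where $\chi_N(A)=0$. Next, $\mu^n(A)$ is zero in $D^s_N(\A)$, and is filtered with subquotients $S^{n-N+1}(A),\dots,S^n(A)$. Hence, if $N-1$ of these $N$ objects lie in $\mathcal I$, so does the remaining one. Induction in both directions finishes the proof.
\end{proof}

\section{The Gorenstein Case}
\label{gorenstein}

Now let $\A$ be any abelian category. Let $\E\subseteq\A$ be a full, replete, additive subcategory which is closed under extensions, and suppose that $\E$ is Frobenius with $\Proj\E=\Proj\A$. Let $\CC_\E$ be the category of acyclic $N$-complexes of projectives whose cycles $Z^n_r$ all lie in $\E$, and let $K_\E\subseteq K_N(\A)$ be the full subcategory on these objects.

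\begin{theorem}
\label{relative}
$F$ induces a triangulated equivalence $K_\E\to\stab_N(\E)$, and $G$ induces a fully faithful triangulated functor $\stab_N(\E)\to D^s_N(\A)$. The latter is an equivalence if every object of $\A$ has a finite resolution by objects of $\E$.
\end{theorem}

\begin{proof}
We repeat Sections \ref{acyclic} and \ref{singularity} with $\CC=\CC_\E$ and $\M=\MMor_{N-2}(\E)$. Lemma \ref{unit} holds in any abelian category. For $P\in\CC_\E$, the sequences
\begin{equation}
\label{cycles}
Z^n_r(P)\rightarrowtail P^n\twoheadrightarrow Z^{n+r}_{N-r}(P)
\end{equation}
are admissible in $\E$. There are five points to check.

1) \emph{$\CC_\E$ is closed under extensions and contains the sequences (\ref{suspension}).} By Lemma \ref{unit}, each $Z^n_r$ is exact on acyclic $N$-complexes, which gives closure under extensions. The middle terms of (\ref{suspension}) have projective cycles. The object $Z^n_r(\Sigma P)$ is the cokernel of
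$$Z^n_r(P)\to Z^n_r(IP)=P^n\oplus\cdots\oplus P^{n+r-1},$$
whose first component is the inclusion in (\ref{cycles}). It is thus an extension of $Z^{n+r}_{N-r}(P)$ by a projective, and lies in $\E$. Likewise, $Z^n_r(\Sigma^{-1}P)$ is the kernel of $P^{n-N+1}\oplus\cdots\oplus P^{n-N+r}\to Z^n_r(P)$, whose last component is an epimorphism with kernel $Z^{n-N+r}_{N-r}(P)$. So it lies in $\E$ as well.

2) \emph{$F$ maps $\CC_\E$ to $\M$.} For $1\le i\le N-2$, the map $d^i$ identifies $Z^0_{i+1}(P)/Z^0_i(P)$ with $Z^i_1(P)\in\E$.

3) \emph{Lemma \ref{vanishing} holds.} Injectivity of $Y^n$ is used only along a monomorphism of the form (\ref{cycles}), so injectivity in $\E$ suffices.

4) \emph{Each $\chi_i(A)$ with $A\in\E$ lies in $F(\CC_\E)$.} In the proof of Theorem \ref{F equivalence}, take both resolutions of $A$ in the exact category $\E$. Every cycle object of the resulting $P$ is zero, a term of $T$, or a cycle object of $T$. Hence $P\in\CC_\E$.

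5) \emph{Essential surjectivity of $\overline G$.} The proof of Theorem \ref{G equivalence} gives $S^n(A)\in\mathcal I$ for all $A\in\E$. Since $S^n$ is exact, the same is true for every $A$ with a finite resolution by objects of $\E$.
\end{proof}

\begin{corollary}
\label{gorenstein corollary}
Suppose that $\A$ has enough projectives and that, for some $k$, the $k$-th syzygy in every projective resolution lies in $\E$. Then $F$ and $G$ induce triangulated equivalences
$$K^{ac}_N(\Proj\A)\xrightarrow{\ \sim\ }\stab_N(\E)\xrightarrow{\ \sim\ }D^s_N(\A).$$
\end{corollary}

\begin{proof}
Every object has a finite resolution by objects of $\E$. By (\ref{contraction}), each cycle object of an acyclic $N$-complex of projectives is a $k$-th syzygy, so $K_\E=K^{ac}_N(\Proj\A)$.
\end{proof}

\begin{remark}
Corollary \ref{gorenstein corollary} applies to the Gorenstein projective modules over a Gorenstein algebra. For earlier statements of this kind, see \cite{BM2}, \cite[Theorem A]{FS}, and \cite[Theorem 4.7]{Lia}. Frank and Schulze also allow the ambient category $\A$ to be an idempotent complete exact category; we have not treated that generality.
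\end{remark}

\end{document}
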